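\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}

\title[Exact multiplicity of normalized solutions]{Exact multiplicity of positive solutions with prescribed masses for a Schr\"odinger system with Sobolev critical coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the positive solutions of
\[
\begin{cases}
-\Delta u+\lambda_1u=\mu_1u^{p-1}+\nu\alpha u^{\alpha-1}v^\beta,\\
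-\Delta v+\lambda_2v=\mu_2v^{q-1}+\nu\beta u^\alpha v^{\beta-1},
\end{cases}
\qquad \int_{\R^N}u^2=a,\quad\int_{\R^N}v^2=b,
\]
where $N\ge3$, $2<p,q<2+\frac4N$, $\alpha,\beta>1$, $\alpha+\beta=2^*$, and $\nu>0$ is small. A local minimizer and a mountain pass solution are known to exist. We prove that in $\R^3$ there is no other positive solution, for any masses and exponents. The same holds for $N=4$ apart from three values of $a/b$, and for radial solutions in $N\ge5$ apart from the single value $a/b=\alpha/\beta$. This resonance is genuine: for $N\ge7$ and $p=q$ close to $2$, there are masses near it with at least three positive solutions, however small $\nu$ is. We also identify the limit of the mountain pass solution as $\nu\to0^+$. Depending on the parameters, it solves a system with a point interaction, collapses to a point, or splits into a bubble and a soliton.
\end{abstract}

\maketitle

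\section{Introduction and main results}

\subsection{Background and the motivation}
Two-component Schr\"odinger systems conserve the mass of each component. This leads to the search for standing waves with both masses given and both frequencies unknown. We study
\begin{equation}\label{P}
\begin{cases}
-\Delta u+\lambda_1u=\mu_1u^{p-1}+\nu\alpha u^{\alpha-1}v^\beta&\text{in }\R^N,\\
-\Delta v+\lambda_2v=\mu_2v^{q-1}+\nu\beta u^\alpha v^{\beta-1}&\text{in }\R^N,\\
u,v\in H^1(\R^N),\quad u,v>0,\quad \|u\|_2^2=a,\quad\|v\|_2^2=b,
\end{cases}
\end{equation}
under the standing assumptions
\[
N\ge3,\quad \mu_1,\mu_2,\nu>0,\quad 2<p,q<2+\tfrac4N,\quad\alpha,\beta>1,\quad\alpha+\beta=2^*=\tfrac{2N}{N-2}.
\]
Its solutions are critical points, under the two mass constraints, of
\[
J(u,v)=\int_{\R^N}\Big(\tfrac12|\nabla u|^2+\tfrac12|\nabla v|^2-\tfrac{\mu_1}p|u|^p-\tfrac{\mu_2}q|v|^q-\nu|u|^\alpha|v|^\beta\Big)\ud x .
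\]

\begin{remark}[Existence]
For the scalar equation with a mass subcritical and a Sobolev critical power, Soave \cite{So} found a local minimizer and asked for a second solution. It was obtained by Jeanjean--Le \cite{JL} and Wei--Wu \cite{WW}. Systems with Sobolev subcritical coupling were treated by Gou--Jeanjean \cite{GJ}, and systems with critical self-interaction by Bartsch--Li--Zou \cite{BLZ} and Zhang--Zhong--Zhou \cite{ZZZ}. For \eqref{P}, Guo, He, Shuai and Zhong proved the following, where $(t\star u)(x)=t^{N/2}u(tx)$.
\end{remark}

\begin{theoremA}[{\cite[Theorems 1.4, 1.10 and Lemma 3.2]{GHSZ}}]
If $(a,b)$ ranges in a bounded subset of $(0,\infty)^2$ and $\nu$ is small, then \eqref{P} has two radial solutions: a local minimizer with $J<0$, and a mountain pass solution with $J>0$. The energy of the latter is at most $\max_{t>0}J(t\star\phi,t\star\psi)$ for every pair $(\phi,\psi)$ of positive $H^1$ functions with masses $a,b$.
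\end{theoremA}

\begin{remark}[Counting]
Variational methods bound the number of solutions only from below. In \cite{GHSZ} uniqueness is proved among ground states, and the sign of one multiplier of the mountain pass solution is left open for $N\ge5$. Upper bounds are delicate even for one equation with two powers. At fixed frequency there can be three positive solutions in $\R^3$ \cite{DPG}. At fixed mass, Song--Zou \cite{SZ} proved uniqueness for two focusing powers that are at most mass critical, and Luo \cite{Luo} obtained counts for powers of opposite signs. Ma--Moroz \cite{MM} described concentrating scalar ground states at fixed frequency. We know of no upper bound on the number of solutions of a normalized system with critical coupling.
\end{remark}

\subsection{Main results}
Put $\bar p=\max\{p,q\}$ and
\[
\varrho=\frac{\min\{a/\alpha,\,b/\beta\}}{\max\{a/\alpha,\,b/\beta\}},\qquad
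\vartheta=\begin{cases}3-\bar p,&N=4,\\1,&N\ge5.\end{cases}
\]
We call $(a,b)\in(0,\infty)^2$ \emph{nonresonant} if $N=3$, or if $N\ge4$ and $\varrho\notin\{\vartheta,1\}$.

\begin{theorem}\label{T1}
For every compact set of nonresonant pairs there is $\nu_*>0$ such that, for $(a,b)$ in this set and $0<\nu<\nu_*$, problem \eqref{P} has exactly two radial solutions. Both have $\lambda_1,\lambda_2>0$. If $N=3,4$, every solution of \eqref{P} is a translate of one of them. If $N\ge5$, this holds for every solution with $\lambda_1\lambda_2\ne0$.
\end{theorem}

The mountain pass solution develops a single Aubin--Talenti bubble as $\nu\to0^+$ (Lemma \ref{bubble} and Proposition \ref{upper}). The next result locates its mass.

\begin{theorem}\label{T2}
Let $(a,b)$ be nonresonant, let $(u_\nu,v_\nu)$ be the mountain pass solution, and let $\nu\to0^+$.
\begin{itemize}
\item[(i)] If $N=3$ and $\bar p<3$, then $(u_\nu,v_\nu)$ converges in $L^2$ to the unique positive radial pair with masses $a,b$ and $ru,rv\in H^1(0,\infty)$ which, for some $A,\lambda_1,\lambda_2>0$, solves
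\[
\begin{gathered}
-\Delta u+\lambda_1u=\mu_1u^{p-1}+4\pi\sqrt\alpha A\delta_0,\qquad
-\Delta v+\lambda_2v=\mu_2v^{q-1}+4\pi\sqrt\beta A\delta_0,\\
\sqrt\alpha\,(ru)'(0)+\sqrt\beta\,(rv)'(0)=0 .
\end{gathered}
\]
\item[(ii)] If $N=3$ and $\bar p\ge3$, or if $N=4$ and $\varrho>\vartheta$, then $\lambda_1,\lambda_2\to\infty$, $u_\nu^2\rightharpoonup a\delta_0$ and $v_\nu^2\rightharpoonup b\delta_0$.
\item[(iii)] If $N\ge4$, $\varrho<\vartheta$ and, say, $a/\alpha<b/\beta$, then $\lambda_1\to\infty$, $u_\nu^2\rightharpoonup a\delta_0$ and $v_\nu^2\rightharpoonup b_0\delta_0+w^2$. Here $b_0=\frac{\beta a}{\vartheta\alpha}$, and $w$ is the positive radial solution of $-\Delta w+\lambda w=\mu_2w^{q-1}$ with mass $b-b_0$.
\end{itemize}
\end{theorem}

Near the resonance the count can fail.

\begin{theorem}\label{T3}
Let $N\ge7$, $p=q$ and $\frac2{p-2}>\frac N2+\frac{N-2}{N-6}$. Fix $a>0$. For every small $\nu>0$ there is $b_\nu$, with $b_\nu\to\beta a/\alpha$ as $\nu\to0^+$, such that \eqref{P} with masses $(a,b_\nu)$ has at least three radial solutions. Two of them have positive energy.
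\end{theorem}

\begin{remark}
No bound on the energy or the Morse index is assumed in Theorem \ref{T1}, and the upper bound does not use Theorem A. As in \cite{GHSZ}, the coupling is small. We do not determine the count at the resonant ratios themselves. For $N\ge5$ we do not exclude nonradial solutions with a vanishing multiplier.
\end{remark}

\begin{remark}
The proof compares two hypothetical solutions through their normalized difference, a classical scheme for concentrating solutions (see \cite{Gl}). Three difficulties are specific to \eqref{P}.

(1) In $\R^3$ with $\bar p<3$, the limit problem is nonlinear and has no small parameter. Its uniqueness comes from a monotonicity formula (Proposition \ref{point}). We use the substitution with which Luo \cite{Luo} rewrites the second variation at a regular ground state. Our solutions are singular, so both a boundary term and a different positivity argument are needed. For existence results with point interactions see \cite{ABCT}, and for planar uniqueness at fixed frequency see \cite{Fu}.

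(2) If $\alpha<2$ or $\beta<2$, the nonlinearity is not Lipschitz. We compare suitable powers of the solutions, in the spirit of the theory of sublinear equations \cite{BK}.

(3) For $N\ge4$ the two multipliers have different orders of magnitude.
\end{remark}

\noindent\textbf{Organization:} Section \ref{S2} gives symmetry and pointwise estimates, and Section \ref{S3} treats the equation with a point source. Theorems \ref{T2}, \ref{T1} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}.

\medskip
\noindent\textbf{Notations and conventions:}

$\bullet$ $r=|x|$, $B_\rho=\{r<\rho\}$, $d=N-2$, $\sigma=2^*$.

$\bullet$ $(p_1,p_2)=(p,q)$, $(\alpha_1,\alpha_2)=(\alpha,\beta)$, and $\{i,j\}=\{1,2\}$.

$\bullet$ $\gamma_i=N(p_i-2)/2\in(0,2)$, $\bar\gamma=\max\gamma_i$, $c_i=1-\gamma_i/p_i>0$.

$\bullet$ $\theta_i=\alpha_i-1$ if $\alpha_i<2$, and $\theta_i=0$ otherwise. Thus $0\le\theta_i<1$.

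$\bullet$ The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of small $\nu$ and of masses in a compact subset of $(0,\infty)^2$.

\section{Symmetry and pointwise estimates}\label{S2}

Set $u_1=u/\sqrt\alpha$ and $u_2=v/\sqrt\beta$. Then \eqref{P} becomes
\begin{equation}\label{sys}
-\Delta u_i+\lambda_iu_i=f_i:=m_iu_i^{p_i-1}+\kappa u_i^{\alpha_i-1}u_j^{\alpha_j},\qquad\int u_i^2=M_i,
\end{equation}
with $m_i=\mu_i\alpha_i^{(p_i-2)/2}$, $\kappa=\nu\alpha^{\alpha/2}\beta^{\beta/2}$, $M_1=a/\alpha$ and $M_2=b/\beta$. By standard elliptic regularity, solutions are smooth and tend to zero at infinity. We write
\begin{gather*}
S=u_1+u_2,\quad W=u_1^{\alpha_1}u_2^{\alpha_2},\quad T=\sum\alpha_i\|\nabla u_i\|_2^2,\quad\Lambda=\lambda_1+\lambda_2,\quad k_i=\sqrt{\lambda_i},\\
\ell=\kappa^{d/4},\qquad V_0=\sum m_iS^{p_i-2}+\kappa S^{\sigma-2}.
\end{gather*}
Note that $f_1+f_2\le V_0S$. The Nehari and Pohozaev identities give
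\begin{align}
T&=\sum\alpha_i\frac{\gamma_i}{p_i}m_i\int u_i^{p_i}+\sigma\kappa\int W,\label{poh1}\\
\sum\alpha_iM_i\lambda_i&=\sum\alpha_ic_im_i\int u_i^{p_i}.\label{poh2}
\end{align}

A \emph{soliton} is a positive radial $H^1$ solution of $-\Delta w+\lambda w=m_iw^{p_i-1}$. No positive solution exists for $\lambda=0$ \cite{GS}. For $\lambda>0$ the soliton is unique and radially nondegenerate \cite{Kw}, and by scaling its mass is a positive power of $\lambda$ times a constant. Hence there is exactly one soliton of each mass. Moreover, for bounded radial $\psi$,
\begin{equation}\label{nd}
\big(-\Delta+\lambda-(p_i-1)m_iw^{p_i-2}\big)\psi=-\tau w,\quad\int w\psi=0\quad\Longrightarrow\quad\psi=0,\ \tau=0 .
\end{equation}

\begin{lemma}\label{sym}
Every solution has $\lambda_i\ge0$, and $\lambda_i>0$ if $N\le4$. If $\lambda_1\lambda_2>0$, the solution is radial up to a translation. The components of a radial solution are nonincreasing in $r$.
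\end{lemma}

\begin{proof}
If $\lambda_i<0$, then $-\Delta u_i\ge|\lambda_i|u_i$, which is impossible on large balls. If $\lambda_i=0$, then $u_i\ge cr^{-d}$ for $r\ge1$, which contradicts $u_i\in L^2$ when $N\le4$.

Let $\lambda_1,\lambda_2>0$. We use moving planes, as in \cite{BS}. Denote reflection in $\{x_1=t\}$ by a superscript $t$, and put $\omega_i=(u_i-u_i^t)_+$ on $\{x_1>t\}$. The map $s\mapsto s^{\alpha_i-1}$ is concave if $\alpha_i<2$ and locally Lipschitz otherwise. So where $\omega_i>0$,
\[
f_i-f_i^t\le\theta_i(f_i^t/u_i^t)\,\omega_i+CV_0(\omega_1+\omega_2).
\]
Since $u_i^t$ is a positive solution, $\int(f_i^t/u_i^t)\omega_i^2\le\int(|\nabla\omega_i|^2+\lambda_i\omega_i^2)$. Therefore
\[
\sum(1-\theta_i)\int(|\nabla\omega_i|^2+\lambda_i\omega_i^2)\le C\int V_0(\omega_1^2+\omega_2^2).
\]
As $V_0$ is bounded and vanishes at infinity, there is $R$ such that $\omega_1=\omega_2=0$ whenever $\{\omega_1+\omega_2>0\}\cap B_R$ has small measure. If $\omega_1=\omega_2=0$, the strong maximum principle shows that the two functions $u_i^t-u_i$ are both positive or both zero. These two facts start and continue the moving plane procedure, which gives symmetry and monotonicity.

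If the solution is radial and $\lambda_i=0$, then $u_i$ is superharmonic, hence decreasing. So $\omega_i=0$ for $t>0$, and the argument applies to the other component.
\end{proof}

From now on all solutions are radial.

\begin{lemma}\label{pw}
\begin{itemize}
\item[(i)] $S\lesssim r^{-N/2}$.
\item[(ii)] $s^du_i(s)\lesssim r^du_i(r)$ for $s\le r\le C/k_i$, with a constant depending on $C$.
\item[(iii)] $m_iu_i^{p_i-2}\le\lambda_i+Cr^{-2}$ and $\kappa\min\{u_1,u_2\}^{\sigma-2}\lesssim\Lambda+r^{-2}$.
\item[(iv)] There are $c_0,R_0>0$, independent of $m_i$ and $\kappa$, such that $-u_i'\ge c_0k_iu_i$ wherever $u_i\ge u_j$, $k_ir\ge R_0$ and $\kappa u_i^{\sigma-2}\le c_0\lambda_i$.
\item[(v)] For small $\kappa$, $S\lesssim r^{-2/(\bar p-2)}$ on $r\ge1$. Note that $2/(\bar p-2)>N/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Monotonicity gives (i). Let $G$ be the fundamental solution of $-\Delta+\lambda_i$. By comparison in exterior domains $u_i/G$ is nondecreasing, which gives (ii).

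The first part of (iii) follows by testing with the first Dirichlet eigenfunction of $B_r$. For the second, let $u_i(r)$ be the smaller of the two values. Then $u_i(r)\ge G*(f_i\mathbf 1_{B_r})(r)\gtrsim\kappa u_i(r)^{\sigma-1}/(\lambda_i+r^{-2})$.

Multiply \eqref{sys} by $u_i'$, integrate over $(r,\infty)$, and use that $u_j$ decreases. This gives
\[
u_i'^2\ge\lambda_iu_i^2-\tfrac2{p_i}m_iu_i^{p_i}-\tfrac2{\alpha_i}\kappa W .
\]
Now (iv) follows from (iii), because $2/p_i<1$.

For (v), let $s=2/(\bar p-2)$ and $h=\max\{u_1,u_2\}$. Suppose $h=u_i>C_1r^{-s}$ at some $r\ge1$, with $C_1$ large. By (iii), $k_ir$ is large and $u_i^{p_i-2}\lesssim\lambda_i$. Since $h\lesssim1$ there, (iv) applies, and $r^sh$ is decreasing at that point. Hence $r^sh\le\max\{C_1,h(1)\}$.
\end{proof}

By (iv), if $k=\min k_i>0$ and $\kappa S^{\sigma-2}\le c_0k^2$ on $r\ge R_0/k$, then
\begin{equation}\label{exp}
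S(r)\lesssim S(R_0/k)\,e^{-c_0kr}\qquad(r\ge R_0/k).
\end{equation}

We shall also use the formula $(-\Delta)^{-1}g=\frac1d\int_0^\infty\max\{r,s\}^{-d}s^{N-1}g(s)\ud s$ for radial $g$. Let $\Gamma>0$ be nonincreasing with $s^d\Gamma(s)\lesssim r^d\Gamma(r)$ for $s\le r\le\rho$, and let $\omega\ge0$ be supported in $\overline B_\rho$. The formula shows that
\begin{equation}\label{3G}
(-\Delta)^{-1}(\omega\Gamma)\lesssim\Gamma\int_0^\rho s\,\omega(s)\ud s\qquad\text{in }B_\rho .
\end{equation}

\section{The equation with a point source in $\R^3$}\label{S3}

In this section $2<p<3$, $\gamma=3(p-2)/2$, $m\ge0$ and $M,A>0$. We look for $\lambda>0$ and $0<y\in H^1(0,\infty)$ such that
\begin{equation}\label{y}
-y''+\lambda y=Ky,\qquad K=m(y/r)^{p-2},\qquad y(0)=A,\qquad4\pi\int_0^\infty y^2=M .
\end{equation}
Equivalently, $u=y/r$ has mass $M$ and solves $-\Delta u+\lambda u=mu^{p-1}+4\pi A\delta_0$. Since $p<3$, we have $y\in C^1[0,\infty)$, and $y\asymp e^{-kr}$ at infinity with $k=\sqrt\lambda$.

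We have $u'<0$. Indeed, $\frac12u'^2-\frac\lambda2u^2+\frac mpu^p$ decreases to $0$, so it is positive. Every critical point of $u$ therefore has $u''<0$, which is impossible at the first one.

Put $\mathcal L=-\partial_r^2+\lambda-(p-1)K$. The linearized problem is
\begin{equation}\label{lin}
\mathcal L\Phi=-\tau y,\qquad\int_0^\infty y\Phi=0,\qquad(\Phi,\tau)\in H^1(0,\infty)\times\R .
\end{equation}

\begin{lemma}\label{key}
If $m>0$ and $\Phi\ne0$ solves \eqref{lin}, then $\Phi(0)\Phi'(0)<3y'(0)\Phi(0)^2/A$.
\end{lemma}

\begin{proof}
Let $Q$ be the bilinear form $Q(\phi,\psi)=\int\phi'\psi'+(\lambda-(p-1)K)\phi\psi$, so that $Q(\Phi,\Phi)=-\Phi(0)\Phi'(0)$. Put
\[
\xi=-\frac{y'}y,\qquad Z=ry'+\frac y2,\qquad\eta=\frac2{ry^2}\int_0^ry\Phi,\qquad\zeta=\frac{r\eta'}2 .
\]
Then $\Phi=\eta Z+\zeta y$ and $\eta,\zeta\in C^1[0,\infty)$, with $\zeta(0)=0$. Since $\int y\Phi=0$, the functions $\eta,\zeta$ and their derivatives grow at most polynomially. So no boundary terms arise at infinity below.

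We have $\mathcal Ly=-(p-2)Ky$ and $\mathcal LZ=(-2\lambda+(2-\gamma)K)y$. Also $\eta(0)^2Z(0)Z'(0)=3y'(0)\Phi(0)^2/A$. Integration by parts gives
\begin{align*}
Q(\eta Z,\eta Z)&=\int(\eta^2Z\mathcal LZ+Z^2\eta'^2)-3y'(0)\Phi(0)^2/A,\\
Q(\eta Z,\zeta y)&=\int\big(\eta\zeta y\mathcal LZ+\eta'\zeta'Zy+\eta'\zeta(Zy'-Z'y)\big),\\
Q(\zeta y,\zeta y)&=\int y^2\big(\zeta'^2-(p-2)K\zeta^2\big).
\end{align*}
Insert $\eta^2Zy+2\eta\zeta y^2=(\frac12ry^2\eta^2)'$, $\eta'=2\zeta/r$ and $Z=y(\frac12-r\xi)$, and integrate the $\zeta\zeta'$ term by parts. We obtain
\begin{gather*}
Q(\Phi,\Phi)+\frac{3y'(0)}A\Phi(0)^2=\frac{2-\gamma}2\int(-K')ry^2\eta^2+I,\\
I=\int y^2\Big[\zeta'^2+\Big(\frac2{r^2}+\frac{2\xi}r+6\xi'-(p-2)K\Big)\zeta^2\Big].
\end{gather*}
The first term is positive because $K'<0$ and $\eta\ne0$. It remains to prove $I\ge0$.

We have $\xi'=\xi^2+K-\lambda$, hence $(y^2\xi')'=y^2K'<0$. As $y^2\xi'\to0$ at infinity, $\xi'>0$. The function $h=\xi+1/r=-u'/u$ is positive and satisfies $-(y^2h')'=y^2((p-2)K-2r^{-2})h$. Writing $\zeta=h\omega$, we get
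\[
I=\int y^2h^2\big[\omega'^2+(2\xi/r+6\xi')\omega^2\big].
\]
If $\xi(0)\ge0$, we are done.

Otherwise let $r_0$ be the zero of $\xi$. Then $K(r_0)-\lambda=\xi'(r_0)>0$, so $K>\lambda$ and $\xi'\ge\xi^2$ on $(0,r_0)$. Put $g=-\xi(1+r\xi)$ on $(0,r_0)$ and $g=0$ elsewhere. Expanding $\int y^2h^2(\omega'-g\omega)^2\ge0$ gives
\[
I\ge\int y^2\zeta^2\mathcal R,\qquad\mathcal R=2\xi/r+6\xi'-g'-g^2-2g(h'/h-\xi).
\]
On $(r_0,\infty)$, $\mathcal R>0$. On $(0,r_0)$, $w:=-r\xi\in(0,1)$ and $r^2\xi'\ge w^2$, so
\[
r^2\mathcal R=(7-4w)r^2\xi'-w^2+2w^3-w^2(1-w)^2\ge w^2(5-w^2)>0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{point}
Let $m,M>0$. For each $A>0$, \eqref{y} has a unique solution $(y_A,\lambda_A)$, and it is $C^1$ in $A$. Every solution of \eqref{lin} equals $\Phi(0)\,\partial_A(y_A,\lambda_A)$. Moreover
\[
\Pi(A):=\lambda_AM-\Big(1-\frac\gamma p\Big)m\int_{\R^3}(y_A/r)^p=-2\pi Ay_A'(0),\qquad\big(A^{-4}\Pi(A)\big)'>0 .
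\]
\end{proposition}

\begin{proof}
Multiplying \eqref{y} by $y$ and by $ry'$ gives
\[
\int y'^2+\lambda\int y^2=\int Ky^2-Ay'(0),\qquad\lambda\int y^2=\int y'^2+\frac{2(3-p)}p\int Ky^2 .
\]
The formula for $\Pi$ follows.

Fix $A,M$ and let $m$ vary in $[0,m_0]$. The second identity and $A^2\le2\|y\|_2\|y'\|_2$ bound $\lambda$ from below. Since $u$ decreases, $K\lesssim r^{-\gamma}$, where $\gamma<3/2$. For $\psi=y-Ae^{-kr}\in H_0^1$, Hardy's inequality gives
\[
\|\psi'\|_2^2+\lambda\|\psi\|_2^2=\int Ky\psi\lesssim\|\psi'\|_2^\gamma+\|\psi'\|_2 .
\]
So the left side is bounded. Then $\lambda$ is bounded, since otherwise $\|y\|_2\to0$. It follows that the set of solutions $(m,\lambda,y)$ is compact.

By Lemma \ref{key}, \eqref{lin} has no nontrivial solution with $\Phi(0)=0$. This is also clear for $m=0$. The linearization is Fredholm of index zero, so the implicit function theorem applies at each solution; positivity persists if the nonlinearity is written with $y_+$. Thus the number of solutions does not depend on $m$. At $m=0$ the only solution is $y=Ae^{-kr}$ with $k=2\pi A^2/M$.

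This proves uniqueness, smoothness and the description of \eqref{lin}. Finally, Lemma \ref{key} with $\Phi=\partial_Ay_A$ says that $y_A'(0)/A^3$ has negative derivative.
\end{proof}

\section{Blow-up analysis and Proof of Theorem \ref{T2}}\label{S4}

We consider sequences of solutions with $\kappa\to0$ whose masses converge to positive limits. We omit the index and pass to subsequences freely.

By \eqref{poh1} and the Gagliardo--Nirenberg and Sobolev inequalities, $T\lesssim1+T^{\bar\gamma/2}+\kappa T^{\sigma/2}$. So either $T\lesssim1$ (\emph{type I}) or $T\gtrsim\ell^{-2}$ (\emph{type II}). Put $X=\ell r^{d/2}S$. Then
\[
r^2V_0\lesssim r^{2-\gamma_1}+r^{2-\gamma_2}+X^{\sigma-2}.
\]

\subsection{A single bubble}
Let $U_0=(1+r^2/(Nd))^{-d/2}$, which solves $-\Delta U_0=U_0^{\sigma-1}$. For type II define $H,\eps,U,A$ by
\[
H=\max_iu_i(0)=\ell^{-1}\eps^{-d/2},\qquad U=HU_0(\cdot/\eps),\qquad A=\lim_{r\to\infty}r^dU=(Nd)^{d/2}\ell^{-1}\eps^{d/2}.
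\]
Thus $\kappa U^{\sigma-2}\asymp\eps^2(r+\eps)^{-4}$. For type I we set $U=0$ and $\eps=0$.

The difference of the two components satisfies
\begin{equation}\label{w}
\big(-\Delta+\kappa u_1^{\alpha_1-1}u_2^{\alpha_2-1}\big)(u_1-u_2)=\lambda_2u_2-\lambda_1u_1+m_1u_1^{p_1-1}-m_2u_2^{p_2-1}.
\end{equation}

\begin{lemma}\label{bubble}
For type II we have $\Lambda\lesssim\ell^{-\bar\gamma}$, $\eps\lesssim\ell$ and $\sup\ell r^{d/2}|u_1-u_2|\to0$. Moreover $u_i(\eps\,\cdot)/H\to U_0$ in $C^1_{\rm loc}(\R^N)$ for $i=1,2$.
\end{lemma}

\begin{proof}
By \eqref{poh2}, $\Lambda\asymp\sum\int u_i^{p_i}$. Testing \eqref{w} gives $\|\nabla(u_1-u_2)\|_2^2\lesssim\Lambda$, so $\int|u_1-u_2|^{p_i}\lesssim\Lambda^{\gamma_i/2}$.

Let $s=\min\{u_1,u_2\}$ and $x=\ell^2\Lambda$. By Lemma \ref{pw}, $s\lesssim r^{-N/2}$ and $s\lesssim\ell^{-1}(r^{-d/2}+\Lambda^{d/4})$. Integrate the second bound over $r\le\min\{\ell,\Lambda^{-1/2}\}$. Elsewhere use $\int s^{p_i}\le\sup s^{p_i-2}\int s^2$. This gives $\int s^{p_i}\lesssim\ell^{-\gamma_i}(1+x^{d(p_i-2)/4})$. Altogether $x\lesssim\ell^{2-\bar\gamma}(1+x^{\bar\gamma/2})$, hence $\Lambda\lesssim\ell^{-\bar\gamma}$. The radial lemma now gives $\ell r^{d/2}|u_1-u_2|\lesssim(\ell^2\Lambda)^{1/2}\to0$.

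By \eqref{poh1}, $\ell^{-2}\lesssim T\lesssim\Lambda+\kappa H^{\sigma-2}=\Lambda+\eps^{-2}$, so $\eps\lesssim\ell$. Thus $\eps^2\Lambda\to0$ and $\eps^2H^{p_i-2}\to0$. The two rescaled components therefore converge to the same radial solution of $-\Delta U_0=U_0^{\sigma-1}$, with value $1$ at the origin.
\end{proof}

If $\rho\le1$ and $\Lambda\rho^2\lesssim1$, then \eqref{w}, Kato's inequality, Lemma \ref{pw}(i),(ii) and \eqref{3G} give
\begin{equation}\label{ratio}
|u_1-u_2|\le|u_1-u_2|(\rho)+C(\Lambda\rho^2+\rho^{2-\bar\gamma})S\qquad\text{in }B_\rho .
\end{equation}

\begin{lemma}\label{noneck}
There is no sequence of radii $r_0\to0$ such that
\[
X'(r_0)=0,\quad X(r_0)\to0,\quad\Lambda r_0^2\to0,\quad\Lambda\lesssim S(r_0)^{\bar p-2},\quad u_1\asymp u_2\text{ in }B_{r_0}.
\]
\end{lemma}

\begin{proof}
The function
\[
P=r^N\Big[\sum\alpha_i\Big(\frac{u_i'^2}2-\frac{\lambda_iu_i^2}2+\frac{m_iu_i^{p_i}}{p_i}\Big)+\kappa W\Big]+\frac d2r^{N-1}\sum\alpha_iu_iu_i'
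\]
satisfies $P(0)=0$ and $P'=r^{N-1}\sum\alpha_i(c_im_iu_i^{p_i}-\lambda_iu_i^2)$. In $B_{r_0}$, $P'$ can be negative only where $S^{\bar p-2}\lesssim\Lambda$, hence where $S\lesssim S(r_0)$. Thus $P(r_0)\ge-C\Lambda r_0^NS(r_0)^2=-o(r_0^dS(r_0)^2)$.

On the other hand, by monotonicity and Lemma \ref{pw}(ii), the functions $u_i(r_0\,\cdot)/S(r_0)$ are locally bounded in $\R^N\setminus\{0\}$. They converge there in $C^1_{\rm loc}$ to harmonic functions $a_ir^{-d}+b_i$ with $a_i,b_i\ge0$. The condition $X'(r_0)=0$ gives $a_1+a_2=b_1+b_2=\frac12$, and $u_1\asymp u_2$ gives $a_1,a_2>0$. Hence
\[
P(r_0)/(r_0^dS(r_0)^2)\to-\tfrac{d^2}2\sum\alpha_ia_ib_i<0,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{upper}
There is a fixed $\delta_*>0$ such that, for both types,
\[
S\lesssim U+S(\delta_*)\lesssim U+1\qquad\text{in }\R^N.
\]
\end{proposition}

\begin{proof}
We claim that for each $\eta>0$ there is $R$ such that eventually $X\le\eta$ on $r\ge R\eps$. For type I this follows from $X\lesssim\ell$.

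For type II, suppose $X(\rho)\ge\eta$ with $\rho/\eps\to\infty$. Since $X\lesssim\ell/r$, we have $\rho\lesssim\ell$. Thus $\Lambda\rho^2\to0$ and $S(\rho)\gtrsim\ell^{-N/2}$, so $\Lambda\lesssim S(\rho)^{\bar p-2}$. By Lemma \ref{bubble} and \eqref{ratio}, $u_1/u_2\to1$ uniformly in $B_\rho$. By Lemma \ref{bubble}, the minimum of $X$ on $[\eps,\rho]$ tends to zero, so it is attained at an interior point. This contradicts Lemma \ref{noneck}, and the claim follows.

So $r^2V_0<3d^2/16$ on an interval $(R_1\eps,\delta_1)$, with $R_1,\delta_1$ fixed. There $r^{-d/4}$ and $r^{-3d/4}$ are strict supersolutions of $-\Delta-V_0$, whereas $S$ is a subsolution. Comparison gives $S\lesssim H(\eps/r)^{3d/4}+r^{-d/4}$, the first term being absent for type I. Hence $X^{\sigma-2}\lesssim\eps/r+\kappa r$ and
\[
\int_{R\eps}^\delta rV_0\ud r\lesssim R^{-1}+\delta^{2-\bar\gamma}+o(1)\qquad(R\ge R_1,\ \delta\le\delta_1).
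\]
In $B_\delta$ we have $S\le S(\delta)+(-\Delta)^{-1}(V_0S\mathbf 1_{B_\delta})$. The part of the source in $B_{R\eps}$ contributes at most $C_RU$. Put $\Gamma=U+S(\delta)$. By \eqref{3G}, the rest contributes at most $\frac12\Gamma\sup_{B_\delta}(S/\Gamma)$, if $R$ is large and $\delta=\delta_*$ is small. Thus $S\lesssim\Gamma$ in $B_{\delta_*}$. Outside this ball use monotonicity.
\end{proof}

\subsection{Distribution of the mass}
Put
\begin{equation}\label{V}
\rho_i=\min\{1,1/k_i\},\qquad\Gamma_0=U+\Xi,\qquad V=\kappa\Gamma_0^{\sigma-2}+r^{-\gamma_1}+r^{-\gamma_2},
\end{equation}
where $\Xi=1$. In one case of Section \ref{S5} we use another $\Xi=o(H)$, also nonincreasing and with $r^d\Xi$ nondecreasing. For type II we have $\eps=o(\rho_i)$. Moreover $V_0\lesssim V$ and
\begin{equation}\label{small}
\lim_{R\to\infty,\ \delta\to0}\ \limsup\int_{R\eps}^{\delta\rho_i}r(V+\lambda_i)\ud r=0 .
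\end{equation}

\begin{lemma}\label{neck}
Let the sequence be of type II, and let $\chi$ be radial with $|\chi|\lesssim\Gamma_0$ and $|\Delta\chi|\lesssim(V+\lambda_i)\Gamma_0$ in $B_{\rho_i}$. Suppose $\chi(\eps\,\cdot)/H\to\chi_\infty$ in $C^1_{\rm loc}$, where $\chi_\infty'/U_0'$ has a finite limit $c$ at infinity. Then for every sequence $\delta_n\to0$,
\[
\chi=H\chi_\infty(\cdot/\eps)+o(U)+O(\Xi)\qquad\text{uniformly in }B_{\delta_n\rho_i}.
\]
\end{lemma}

\begin{proof}
This is clear in $B_{R\eps}$. At $r=R\eps$ we have $-r^{N-1}\chi'=dA(c+o_R(1))$. Integrate $\Delta\chi$ twice and use \eqref{3G}. For $R\eps\le r\le\delta\rho_i$,
\[
\chi(r)=(c+o_R(1))Ar^{-d}+O\big(\Gamma_0(\delta\rho_i)\big)+O\Big(\Gamma_0(r)\int_{R\eps}^{\delta\rho_i}s(V+\lambda_i)\ud s\Big).
\]
Now use \eqref{small}, together with $\chi_\infty/U_0\to c$ at infinity.
\end{proof}

In particular $u_i=(1+o(1))U+O(1)$ in $B_{\delta_n\rho_i}$. By Lemma \ref{pw}(ii), we also have
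\begin{equation}\label{low}
u_i\gtrsim U\ \text{ in }B_{C\rho_i},\qquad\text{hence}\quad\int_{B_{\rho_i}}U^2\lesssim1 .
\end{equation}
Since $\eps=o(\rho_i)$, this implies $A^2\rho_i^{4-N}\to0$ whenever $N\ge4$. Testing \eqref{sys} with $u_i$ times the square of a cut-off gives
\begin{equation}\label{cut}
\lambda_i\int_{r>2\rho}u_i^2\lesssim\rho^{-2}\int_{\rho<r<2\rho}u_i^2+\int_{r>\rho}VS^2 .
\end{equation}

\begin{lemma}\label{mass}
Suppose the sequence is of type I, or of type II with $A^2\rho_i^{4-N}\to0$. Then
\[
M_i=\int_{B_{\rho_i}}U^2+\|w_i\|_2^2+o(1).
\]
Here $w_i=0$ if $\lambda_i\to\infty$. If $\lambda_i$ is bounded, $w_i$ is the limit of $u_i$ in $C^1_{\rm loc}(\R^N\setminus\{0\})$, and it is either $0$ or a soliton. For type II, $w_1$ and $w_2$ cannot both be solitons.
\end{lemma}

\begin{proof}
Let $\delta_n\to0$ so slowly that $\int_{\delta_n\rho_i<r<\rho_i}U^2\to0$. The mass of $u_i$ in $B_{\delta_n\rho_i}$ is $\int_{B_{\rho_i}}U^2+o(1)$.

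If $\lambda_i\to\infty$, the mass in $\{\delta_n\rho_i<r<\rho_i\}$ tends to zero by Proposition \ref{upper}. The mass outside tends to zero by \eqref{cut}, because $V=o(\lambda_i)$ on $r\ge\rho_i/2$.

If $\lambda_i$ is bounded, then $U\to0$ away from the origin. So $w_i$ is bounded and solves the scalar equation in $\R^N$. The mass outside $B_{\delta_n\rho_i}$ converges to $\|w_i\|_2^2$ by Proposition \ref{upper} and Lemma \ref{pw}(v).

Finally, suppose that both $w_i$ are solitons and the type is II. Then $A\to0$ and $\Lambda\lesssim1$. For a small fixed $\rho$, \eqref{ratio} gives $u_1\asymp u_2$ in $B_\rho$, and $S\gtrsim1$ there. The function $r^{d/2}S$ is bounded below at $r=\eps$ and at $r=\rho$, and is $O(A^{1/2})$ at $r=A^{1/d}\in(\eps,\rho)$. Its minimum point on $[\eps,\rho]$ contradicts Lemma \ref{noneck}.
\end{proof}

For type I, $\Lambda\lesssim1$ by \eqref{poh2}. So $u_i$ converges to the soliton of mass $M_i$, and $\lambda_i$ has a positive limit. By \eqref{poh1}, $J<0$ for type I, while $J=T/N+O(\Lambda)>0$ for type II.

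\begin{proposition}\label{cases}
Consider a sequence of type II with nonresonant limit masses. For $N\ge4$, label the components so that $M_1<M_2$, and put $L=\log(1/\eps)$.
\begin{itemize}
\item[(a)] If $N=3$ and $\bar p<3$, then $A\to A_\infty>0$, and $(ru_i,\lambda_i)$ converges to the solution of \eqref{y} with data $(p_i,m_i,M_i,A_\infty)$. The number $A_\infty$ is the unique zero of $\alpha_1\Pi_1+\alpha_2\Pi_2$.
\item[(b)] If $N=3$ and $\bar p\ge3$, then $A\to\infty$, $k_i/A^2\to2\pi/M_i$, and $A^{-2}\star u_i\to e^{-2\pi r/M_i}/r$ in $L^2$ and locally away from $0$.
\item[(c)] If $N\ge4$ and $\varrho<\vartheta$, then $\lambda_1\to\infty$, and $w_2$ is the soliton of mass $M_2-M_1/\vartheta$.
\item[(d)] If $N=4$ and $\varrho>\vartheta$, then $k_1=\eps^{-(1-\vartheta)+o(1)}$, $k_2=\eps^{-(1-\vartheta/\varrho)+o(1)}$ and $S\lesssim Ue^{-ck_2r}$.
\end{itemize}
In each case $\eps$ is determined, up to a factor $1+o(1)$, by $\kappa$ and the limit masses. For $N\ge4$ we have $\Lambda\asymp\int U^{\bar p}$, and for $N=4$ we have $A^2L\asymp1$. For $N\ge5$ we have $\eps\asymp\ell$ and $\Lambda\asymp\ell^{-\bar\gamma}$, even if the limit masses are resonant.
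\end{proposition}

\begin{proof}
\emph{The case $N\ge5$.} If $\int U^2\asymp\eps^2/\ell^2\to0$, then both $w_i$ are solitons by Lemma \ref{mass}, which is impossible. So $\eps\asymp\ell$, and $\Lambda\asymp\ell^{-\bar\gamma}$ by \eqref{poh2}. The component with the larger multiplier has mass $\int U^2+o(1)$, and the other has mass $\int U^2+\|w\|_2^2+o(1)$. This gives (c) and determines $\eps$.

\emph{The case $N=4$.} Here $A=8\eps/\ell\to0$ and $\int_{B_{\rho_i}}U^2=(2\pi^2+o(1))A^2\log(\rho_i/\eps)$. As before, $A^2L\to0$ is impossible. Hence $A=\eps^{o(1)}$ and $L\sim\log(1/\ell)$. By \eqref{poh2},
\[
\Lambda\asymp\int U^{\bar p}\asymp A^{\bar p}\eps^{4-2\bar p}.
\]
So the component with the larger multiplier has $\log(\rho_i/\eps)\sim\vartheta L$, and by Lemma \ref{mass} it is the one with the smaller mass. Therefore $2\pi^2\vartheta A^2L\to M_1$, which determines $\eps$, and
\[
M_2=\frac{M_1}\vartheta\cdot\frac{\log(\rho_2/\eps)}L+\|w_2\|_2^2+o(1).
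\]
If $\varrho<\vartheta$, this forces $w_2\ne0$ and gives (c). If $\varrho>\vartheta$, it forces $\lambda_2\to\infty$ and $\log(\rho_2/\eps)/L\to\vartheta/\varrho$. Then $U(R_0/k_2)\to\infty$, and the bound on $S$ follows from Proposition \ref{upper} and \eqref{exp}.

\emph{The case $N=3$.} By \eqref{low}, $A^2\rho_i\lesssim1$. If $A^2\rho_i\to0$ for one index, Lemma \ref{mass} shows that $w_i$ is a soliton. Then $A\to0$, and both $w_1,w_2$ are solitons, which is impossible. So $A^2\rho_i\asymp1$. Thus either $A\asymp1$ and $\Lambda\lesssim1$, or $k_i\asymp A^2\to\infty$.

In the second case replace $u_i$ by $A^{-2}\star u_i$. System \eqref{sys} keeps its form, with $\lambda_i,m_i,\kappa,\eps,A$ replaced by $\lambda_iA^{-4}$, $m_iA^{2\gamma_i-4}$, $\kappa A^8$, $\eps A^2$ and $1$. The new $m_i,\kappa,\eps$ tend to zero, since $\eps k_i\to0$. The bound $S\lesssim U+1$ persists.

In both cases $ru_i$ converges on $(0,\infty)$ to a solution $y_i$ of the equation in \eqref{y}, with $y_i(0)=\lim A$ by Lemma \ref{neck}. The limit multiplier is positive, since a positive concave function is not in $L^2(0,\infty)$. By \eqref{exp} the masses converge.

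If $\bar p<3$, the integrals $\int u_i^{p_i}$ converge. So \eqref{poh2} excludes the second case and gives $\sum\alpha_i\Pi_i(A_\infty)=0$. This zero is unique by Proposition \ref{point}.

If $\bar p\ge3$, then $\int_{B_1}U^{\bar p}\to\infty$, so \eqref{poh2} excludes the first case. The limit equation is then linear, which gives (b). By H\"older's inequality, a term of \eqref{poh2} with $p_i<\bar p$ is negligible. In the original variables $\eps=\ell^2A^2/3$, and by Lemma \ref{neck}, \eqref{poh2} reads
\[
A^4\sim CA^{6-\bar p}\ell^{6-2\bar p}\quad(\bar p>3),\qquad A^4\sim CA^3\log\frac1{\ell^2A^4}\quad(\bar p=3),
\]
with $C$ depending only on the data. Either relation determines $A$, hence $\eps$, asymptotically.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}:} The mountain pass solution has $J>0$, so it is of type II. The limits in Proposition \ref{cases} and Lemma \ref{mass} do not depend on the subsequence. Returning to $(u,v)$ gives the theorem. \hfill$\Box$

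\section{Uniqueness and Proof of Theorem \ref{T1}}\label{S5}

Positivity of the multipliers was shown in Section \ref{S4}. By Theorem A and Lemma \ref{sym}, it remains to prove that for small $\kappa$ there is at most one solution of each type.

Suppose instead that, along a sequence $\kappa\to0$ with nonresonant limit masses, $(u_i,\lambda_i)$ and $(\tilde u_i,\tilde\lambda_i)$ are distinct solutions of the same type with the same masses. For type II, Proposition \ref{cases} gives $\tilde\eps/\eps\to1$. In case (b) we dilate both solutions by the factor attached to the first, as in that proof. In all cases except (d), $\tilde\lambda_i\asymp\lambda_i$. In case (d), $\tilde\lambda_1\asymp\lambda_1$, and we may assume $\lambda_2\ge\tilde\lambda_2$.

Now let $S$ be the sum of all four functions, and put $\varphi_i=u_i-\tilde u_i$ and $\tau_i=\lambda_i-\tilde\lambda_i$. We keep the notation \eqref{V} with $\Xi=1$, except in case (d), where
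\[
\Xi=\frac{\Omega Ak_2}{(r^2+\eps^2)^{1/2}},\qquad\Omega=L^{2/(1-\theta_2)} .
\]
There $\kappa\Xi^2\lesssim(\Omega\eps k_2)^2r^{-2}$, so \eqref{small} still holds. In all cases $S\lesssim\Gamma_0$, $\Gamma_0$ is superharmonic, and $S$ decays exponentially by \eqref{exp}. Define
\[
z_i=u_i^{1-\theta_i},\qquad e_i=\frac{|z_i-\tilde z_i|}{\Gamma_0^{1-\theta_i}},\qquad D=\sum\big(\|e_i\|_\infty+d_i\big)>0 .
\]
Here $d_i=|\tau_i|/\lambda_i$, except that $d_2=\tau_2/(\lambda_2L^2)$ in case (d). By the mean value theorem,
\begin{gather}
|\varphi_i|\lesssim DS^{\theta_i}\Gamma_0^{1-\theta_i}\lesssim D\Gamma_0,\label{phi}\\
|f_i-\tilde f_i|\lesssim DV\Gamma_0\quad\text{wherever }u_i,\tilde u_i\gtrsim S.\label{df}
\end{gather}
The mass constraints and \eqref{poh2} give
\begin{equation}\label{con}
\int(u_i+\tilde u_i)\varphi_i=0,\qquad\sum\alpha_iM_i\tau_i=\sum\alpha_ic_im_i\int(u_i^{p_i}-\tilde u_i^{p_i}).
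\end{equation}

\subsection{A comparison lemma}
For type I let $\mathcal K_i=\overline B_R$. For type II let $\mathcal K_i=\overline B_{R\eps}$ if $\lambda_i\to\infty$, and $\mathcal K_i=\overline B_{R\eps}\cup\{\delta\rho_2\le r\le R\}$ otherwise.

\begin{lemma}\label{comp}
For every $K>1$ there are $R,\delta$ such that eventually
\[
\|e_i\|_\infty\le C\big(\max_{\mathcal K_i}e_i+d_i+D/K\big),
\]
with $C$ independent of $K$.
\end{lemma}

\begin{proof}
For type I take $\Gamma=\Gamma_0$. For type II take $\Gamma=\Gamma_0+K(-\Delta)^{-1}(\chi V\Gamma_0)$, where the cut-off $\chi$ equals $1$ on $[R\eps,\delta\rho_2]$ and is supported in $[R\eps/2,2\delta\rho_2]$. By \eqref{3G} and \eqref{small}, $\Gamma_0\le\Gamma\le2\Gamma_0$ for $R$ large and $\delta$ small.

If $\lambda_i\to\infty$, then $V=o(\lambda_i)$ on $r\ge\delta\rho_2$. Otherwise $KV\le\lambda_i$ on $r\ge R$, for $R$ large. Hence
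\begin{equation}\label{bar}
(-\Delta+\lambda_i)\Gamma\ge\max\{KV,\lambda_i\}\Gamma_0\qquad\text{outside }\mathcal K_i .
\end{equation}

Write $\theta=\theta_i$. The function $g_i=u_i^{-\theta}f_i$ is locally Lipschitz in $(z_1,z_2)$, even when $\alpha_i<2$, and
\[
|g_i-\tilde g_i|\lesssim DV\Gamma_0^{1-\theta}\qquad\text{everywhere.}
\]
The function $\Psi(s,t)=(s^{1-\theta}+t^{1-\theta})^{1/(1-\theta)}$ is concave and homogeneous of degree one. So for positive $C^2$ functions $u,h$,
\[
\Psi(u,h)^{-\theta}(-\Delta+\lambda)\Psi(u,h)\ge u^{-\theta}(-\Delta+\lambda)u+h^{-\theta}(-\Delta+\lambda)h .
\]
Let $E=\max|z_i-\tilde z_i|/\Gamma^{1-\theta}$. We may assume that $E>0$ is attained at a point $x_0\notin\mathcal K_i$. If $z_i>\tilde z_i$ there, then $\Psi(\tilde u_i,E^{1/(1-\theta)}\Gamma)$ touches $u_i$ from above at $x_0$. In the opposite case exchange $u_i$ and $\tilde u_i$. Either way,
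\[
E\,\Gamma^{-\theta}(-\Delta+\lambda_i)\Gamma\le|g_i-\tilde g_i|+|\tau_i|\tilde z_i\qquad\text{at }x_0 .
\]
By \eqref{bar}, $E\lesssim D/K+|\tau_i|/\lambda_i$. This is the claim, except for $i=2$ in case (d).

In that case put $s=k_2(r^2+\eps^2)^{1/2}$. Then $\Xi\asymp\Omega sU$, $\tilde u_2\lesssim U$ and $(-\Delta+\lambda_2)\Gamma\ge\lambda_2(1+s^{-2})\Xi$. Therefore
\[
\frac{\tau_2\tilde z_2\Gamma^\theta}{(-\Delta+\lambda_2)\Gamma}\lesssim\frac{\tau_2}{\lambda_2}\cdot\frac{s(1+\Omega s)^\theta}{\Omega(1+s^2)}\lesssim\frac{\tau_2}{\lambda_2}\,\Omega^{\theta-1}=d_2 .\qedhere
\]
\end{proof}

So, except in case (d), a contradiction follows once we show that
\begin{equation}\label{goal}
d_i=o(D)\quad\text{and}\quad\max_{\mathcal K_i}e_i=o(D),\qquad i=1,2 .
\end{equation}
On $\mathcal K_i$ we have $u_i\asymp\tilde u_i\asymp\Gamma_0$, so the second condition says that $\varphi_i=o(D\Gamma_0)$ there.

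For type I, $(\varphi_i,\tau_i)/D$ converges locally to a bounded solution of the problem in \eqref{nd}, and \eqref{goal} follows. From now on the type is II.

\subsection{The limit at the scale of the bubble}
By \eqref{phi} and \eqref{df}, $\varphi_i(\eps\,\cdot)/(DH)\to\psi_i$ in $C^1_{\rm loc}$, where $|\psi_i|\lesssim U_0$ and
\[
-\Delta\psi_i=U_0^{\sigma-2}\big((\alpha_i-1)\psi_i+\alpha_j\psi_j\big).
\]
Then $(-\Delta+U_0^{\sigma-2})(\psi_1-\psi_2)=0$, so $\psi_1=\psi_2$. This common value is a regular radial solution of $-\Delta\psi=(\sigma-1)U_0^{\sigma-2}\psi$, and such solutions form a line. Hence, for one constant $c_*$ and every $R$,
\begin{equation}\label{core}
\varphi_i/D=c_*Y+o(U)\ \text{ in }B_{R\eps},\qquad Y:=A\,\partial_AU=\frac{r^2-Nd\eps^2}{r^2+Nd\eps^2}\,U .
\end{equation}
The derivative is taken at fixed $\kappa$.

For $N=3,4$, \eqref{low} and Proposition \ref{cases} give $u_i,\tilde u_i\gtrsim S$ in $B_{\rho_i}$. So, apart from $i=2$ in case (d), Lemma \ref{neck} yields
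\begin{equation}\label{ext}
\varphi_i/D=c_*Y+o(U)+O(\Xi)\qquad\text{in }B_{\delta_n\rho_i}.
\end{equation}

\subsection{Proof of Theorem \ref{T1} for $N=3$}
Let $(\Phi_i,\bar\tau_i)$ be the limit of $(r\varphi_i,\tau_i)/D$ on $(0,\infty)$. By \eqref{phi} it has at most linear growth. It solves the equation in \eqref{lin} at $y_i$, so it decays exponentially. By \eqref{con}, $\int y_i\Phi_i=0$. By \eqref{ext}, $\Phi_i(0)=c_*\lim A$.

In case (a), Proposition \ref{point} gives $(\Phi_i,\bar\tau_i)=c_*A_\infty\partial_A(y_i,\lambda_i)$. Since $p_i<3$, dominated convergence applies to the second identity in \eqref{con}, and gives
\[
c_*A_\infty\sum\alpha_i\Pi_i'(A_\infty)=0 .
\]
The sum is positive, because $\sum\alpha_i\Pi_i(A_\infty)=0$ and $(A^{-4}\Pi_i)'>0$. Thus $c_*=0$.

In case (b) the limit equation is linear. With the limit values of $k_i$ and $\lambda_i$, we find $\Phi_i=(c_*-\bar\tau_ir/(2k_i))e^{-k_ir}$, and the constraint gives $\bar\tau_i=4c_*\lambda_i$. If $p_i=\bar p$, then \eqref{ext} gives
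\[
D^{-1}\int(u_i^{\bar p}-\tilde u_i^{\bar p})=c_*\bar p\int_{B_1}U^{\bar p-1}Y+o\Big(\int_{B_1}U^{\bar p}\Big)=\big((6-\bar p)c_*+o(1)\big)\int u_i^{\bar p}.
\]
If $p_i<\bar p$, the corresponding term of \eqref{con} is $O\big(Dm_i(1+\int S^{p_i})\big)=o(D)$. Comparing \eqref{con} with \eqref{poh2}, we obtain $4c_*=(6-\bar p)c_*$. Again $c_*=0$.

In both cases $\Phi_i=0$ and $\bar\tau_i=0$, which proves \eqref{goal}.

\subsection{Proof of Theorem \ref{T1} for $N\ge4$}

\emph{Step 1: $c_*=0$.} Put $S_1=u_1+\tilde u_1$. Integrating \eqref{sys} gives $\lambda_1\int u_1=\int f_1\lesssim1$, and likewise for $\tilde u_1$. So $\int S_1\lesssim1/\lambda_1$, and $\int S_1\Xi\to0$. This is clear if $\Xi=1$. In case (d), splitting at $r=1/k_1$ gives $\int S_1\Xi\lesssim\Omega Ak_2/k_1\to0$.

For $N\ge5$, the integral $\int_{r>R\eps}S_1U$ is small for large $R$, by the Cauchy--Schwarz inequality. So \eqref{phi} and \eqref{core} give
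\[
0=D^{-1}\int S_1\varphi_1=2c_*\int UY+o(1)\to\tfrac4d\,c_*M_1 .
\]
For $N=4$, choose $\delta_n$ as in Lemma \ref{mass}. Then $S_1\to0$ in $L^2(r>\delta_n\rho_1)$, while $\|U\|_{L^2(B_1)}\lesssim1$ and $U\lesssim1$ outside $B_1$. Hence $\int_{r>\delta_n\rho_1}S_1U\to0$, and \eqref{ext} gives $0=D^{-1}\int S_1\varphi_1\to2c_*M_1$. In both cases $c_*=0$.

\emph{Step 2: $d_1=o(D)$.} We have $U_0\in L^{p_i}$ and $\int U^{p_i}\lesssim\lambda_1$. We claim that $\int S^{p_i-1}\Xi=o(\lambda_1)$. For $\Xi=1$ this integral is bounded. In case (d), for small $s>0$, it is at most
\[
C\Omega\,(k_2/\tilde k_2)(\tilde k_2\eps)^s\int U^{p_i}=o(\lambda_1),
\]
because $S\lesssim Ue^{-c\tilde k_2r}$. By Step 1 and \eqref{phi}, the right side of the second identity in \eqref{con} is therefore $o(D\lambda_1)$. Also $\tau_2=o(D\lambda_1)$, since $\lambda_2/\lambda_1\to0$ in case (c) and $L^2\lambda_2/\lambda_1\to0$ in case (d). So $\tau_1=o(D\lambda_1)$.

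\emph{Step 3: case (c).} Away from the origin, $(\varphi_2,\tau_2)/D$ converges to a solution $(\psi,\tau)$ of the equation in \eqref{nd} at $w_2$. Since $A\to0$, $\psi$ is bounded, so the singularity is removable. As $c_*=0$, we have
\[
\lim_{\delta\to0}\limsup D^{-1}\int_{B_\delta}S|\varphi_2|=0 .
\]
This follows from \eqref{phi} and \eqref{core} if $N\ge5$, and from \eqref{ext} and $A^2L\asymp1$ if $N=4$. Hence $\int w_2\psi=0$. By \eqref{nd}, $\psi=0$ and $\tau=0$, and \eqref{goal} holds.

\emph{Step 4: case (d).} Steps 1 and 2 and Lemma \ref{comp} give $D\lesssim d_2=t/L^2$, where $t=\tau_2/\lambda_2>0$. With $s=k_2(r^2+\eps^2)^{1/2}$, \eqref{phi} becomes
\begin{equation}\label{last}
|\varphi_2|\lesssim tU\big(L^{-2}+s^{1-\theta_2}\big).
\end{equation}
Let $\psi$ and $G$ be the limits in $\R^4\setminus\{0\}$ of $\varphi_2(\cdot/k_2)/(tA\lambda_2)$ and $\tilde u_2(\cdot/k_2)/(A\lambda_2)$. By \eqref{low}, $G>0$. On annuli $r\asymp1/k_2$ we have $\Omega V=o(\lambda_2)$, so \eqref{df} gives
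\[
(-\Delta+1)\psi=-G\quad\text{in }\R^4\setminus\{0\},\qquad|\psi|\lesssim r^{-1-\theta_2}.
\]
Comparison with small multiples of $r^{-2}$ shows that $\psi\le0$, and clearly $\psi\ne0$. By Fatou's lemma,
\[
\liminf\,(tA^2)^{-1}\int(u_2+\tilde u_2)(\varphi_2)_->0 .
\]
Where $\varphi_2>0$ we have $u_2+\tilde u_2\le2u_2\lesssim Ue^{-ck_2r}$. So $(tA^2)^{-1}\int(u_2+\tilde u_2)(\varphi_2)_+\to0$. Indeed, the first term in \eqref{last} contributes $O(1/L)$, and dominated convergence applies to the second. This contradicts \eqref{con} and completes the proof of Theorem \ref{T1}. \hfill$\Box$

\section{Resonant masses and Proof of Theorem \ref{T3}}\label{S6}

Here $p_1=p_2=p$, $\gamma=\bar\gamma$, and $\varsigma:=\frac2{p-2}-\frac N2>\frac{N-2}{N-6}$. Fix $M_1$ and let $M_2$ range in $[M_1/2,2M_1]$. Suppose that, along a sequence $\kappa\to0$, the solution of type II is unique for every such $M_2$. It is then the mountain pass solution. We show that it must pass through a state containing a very small soliton, and that such a state violates the minimality in Theorem A.

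For fixed small $\kappa$, Proposition \ref{cases} bounds $H$ and $\Lambda$. With Lemma \ref{pw}(v), this makes the family compact in $H^1$. By uniqueness, it depends continuously on $M_2$. Recall that $\eps\asymp\ell$, $A^2\asymp\ell^{N-4}$ and $\Lambda\asymp\ell^{-\gamma}$. Put
\[
\fc=S(\delta_*),\qquad\fm=\int_{r>2\delta_*}S^2 .
\]

\emph{Step 1: if $\fm\to0$, then}
\begin{equation}\label{plateau}
\fc^2\lesssim A^2+\fm^{1+N/(2\varsigma)} .
\end{equation}
Indeed, $\fc\to0$ by Lemma \ref{mass}. Since $S\lesssim U+\fc$ and $U\lesssim\min\{Ar^{-d},r^{-N/2}\}$, integrating the equations gives $-r^{N-1}S'\lesssim A+\fc^{p-1}r^N$ for $r\ge\delta_*$. Hence $S(r)\ge\fc-C(A+\fc^{p-1}r^2)$ there. If $\fc\ge4CA$, then $S\ge\fc/2$ for $r\le c\,\fc^{-(p-2)/2}$, so $\fm\gtrsim\fc^{2-\gamma}$. As $2/(2-\gamma)=1+N/(2\varsigma)$, this proves \eqref{plateau}.

\emph{Step 2: choice of $M_2$.} By Proposition \ref{cases}(c), the integral $\int_{r>2\delta_*}(u_2^2-u_1^2)$ has opposite signs at the two ends of the interval, and $\fm\asymp1$ there. At a zero of this integral, apply \eqref{cut} to the component with the larger multiplier. We get $\Lambda\fm\lesssim\fc^2+\fm$. So $\fm\to0$, and $\fm\lesssim A^2\asymp\ell^{N-4}$ by \eqref{plateau}.

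The assumption on $\varsigma$ allows us to fix $s$ with
\[
\frac{2\varsigma}{\varsigma-1}<s<\frac{(N-4)\varsigma}{\varsigma+1}.
\]
By continuity, there is $M_2$ for which $\fm=\ell^s$. For this solution, \eqref{plateau} and the choice of $s$ give
\begin{equation}\label{win}
\fc^2+\ell^{-2}\fm^2=o(\fm^{1+1/\varsigma}).
\end{equation}
By Lemma \ref{pw}(v), $\int_{r>R}S^2\lesssim R^{-2\varsigma}$. So half of $\fm$ lies in a ball of radius $C\fm^{-1/(2\varsigma)}$, and H\"older's inequality yields
\begin{equation}\label{gain}
\int_{r>2\delta_*}S^p\gtrsim\fm^{1+1/\varsigma}.
\end{equation}

\emph{Step 3: a direction of descent.} Let $\chi$ be a cut-off vanishing in $B_{\delta_*}$ and equal to $1$ outside $B_{2\delta_*}$. Let $\zeta$ be a standard cut-off equal to $1$ in $B_\eps$ and supported in $B_{2\eps}$. Put $h_i=\chi-t_i\zeta$, with $t_i$ chosen so that $\int u_i^2h_i=0$. Since $\int\zeta u_i^2\asymp1$, we have $t_i\lesssim\fm$.

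Let $u_i^\tau$ be $(1+\tau h_i)u_i$, normalized to have mass $M_i$. Let $F(\tau,t)$ be the energy of $(t\star u_1^\tau,t\star u_2^\tau)$. This function is smooth near its critical point $(0,1)$. There, using \eqref{sys},
\begin{align*}
F_{\tau\tau}&=\sum\alpha_i\int\big(u_i^2|\nabla h_i|^2-(p-2)m_iu_i^ph_i^2\big)-\kappa\int W\Big[\Big(\sum\alpha_ih_i\Big)^2-2\sum\alpha_ih_i^2\Big],\\
F_{\tau t}&=(2-\gamma)\sum\alpha_im_i\int u_i^ph_i-(\sigma-2)\kappa\int W\sum\alpha_ih_i,\\
F_{tt}&=-(\sigma-2)T+O(\Lambda).
\end{align*}
On the support of $\chi$ the square bracket equals $\sigma(\sigma-2)\chi^2\ge0$. The ball $B_{2\eps}$ contributes $O(\ell^{-2}\fm^2)$ to $F_{\tau\tau}$. By \eqref{gain},
\[
F_{\tau\tau}\le C(\fc^2+\ell^{-2}\fm^2)-c\,\fm^{1+1/\varsigma},\qquad|F_{\tau t}|\lesssim\ell^{-2}\fm,\qquad F_{tt}\le-c\ell^{-2}.
\]
The function $F(0,\cdot)$ has only one local maximum, so $t=1$ is its global maximum. Hence $\tau\mapsto\max_tF(\tau,t)$ is smooth near $0$, with vanishing first derivative at $0$. Its second derivative there is $F_{\tau\tau}+F_{\tau t}^2/|F_{tt}|$, which is negative by \eqref{win}. So $\max_tF(\tau,t)<F(0,1)$ for small $\tau\ne0$, contradicting Theorem A.

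Thus, for every small $\nu$, some $M_2\in[M_1/2,2M_1]$ admits two solutions of type II. Both have positive energy, and the local minimizer is a third solution. By Theorem \ref{T1}, $M_2\to M_1$ as $\nu\to0^+$. Taking $b_\nu=\beta M_2$ proves Theorem \ref{T3}. \hfill$\Box$

\end{document}
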